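\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{A minimum of flat time separations:\\ an elementary proof that null completeness is ambiguous\\ in Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burgos, Garc\'ia-Heveling and Graf showed that, in a globally hyperbolic regular Lorentzian length space with timelike curvature bounded above by $-1$, limits of timelike geodesics can give one null ray both a complete and an incomplete parametrization. We give a self-contained proof by one-variable calculus. We define the time separation as a minimum of Minkowski time separations, and read off the axioms, the maximizers and the curvature bound from this formula. The bound improves from $-1$ to $0$. Exchanging time and space gives an example with curvature bounded below by $0$.
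\end{abstract}

\section{Introduction}

A Lorentzian length space \cite{KS} has no geodesic equation. It is therefore natural to parametrize its null geodesics as limits of timelike ones, as in McCann \cite{Mc}. Call a causal curve $\alpha$ an \emph{affine timelike maximizer} if there is $\lambda>0$ with $\tau(\alpha(s),\alpha(t))=\lambda(t-s)$ for all $s\le t$. The main result of Burgos, Garc\'ia-Heveling and Graf is that limits of such curves do not determine whether a null ray is complete.

\begin{thm}[{\cite[Introduction, Example 2.6 and Lemma 2.7]{BGG}}]\label{main}
There is a globally hyperbolic, strongly regularly localizable Lorentzian length space $X$, with timelike curvature bounded above by $-1$, that has the following property. It contains an achronal causal curve $\gamma\colon[0,\infty)\to X$ with a reparametrization $\sigma\colon[0,1)\to X$ such that both $\gamma$ and $\sigma$ are limits, uniformly on compact sets, of affine timelike maximizers.
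\end{thm}

\paragraph{The known proof.}
The only proof we know of is the one in \cite{BGG}. It glues a Minkowski region to an anti-de Sitter region along a null line, and the work lies in showing that the resulting space is well behaved. The length space axioms are obtained by adapting the proof of \cite[Theorem 5.12]{KS} to a discontinuous metric. Maximizers come from the limit curve theorem. Regularity takes three cases, one of which uses a second glued space. The curvature bound rests on the gluing lemma of Beran and Rott \cite[Lemma 4.3.3]{BR} and the comparison theory of Alexander and Bishop \cite{AB}.

\paragraph{What is new.}
We prove Theorem~\ref{main} with a different space and none of these tools. Both halves of our space are flat, and we define its time separation by an explicit \emph{minimum} instead of a supremum over curves. The critical point equation for this minimum gives the maximizers, and their uniqueness gives regularity. The curvature bound reduces to the concavity of a minimum of affine functions. The proof uses only the definitions and the elementary geometry of the model planes.

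We also obtain two stronger conclusions. Our space has curvature bounded above by $0$, globally. In addition, the same formula yields an example with a lower curvature bound, the one desirable property that \cite{BGG} could not establish.

\begin{thm}\label{lower}
Theorem~\ref{main} remains true with ``bounded above by $-1$'' replaced by ``bounded below by $0$''.
\end{thm}

Section~\ref{sec:proof} is the whole proof of Theorem~\ref{main}, and Section~\ref{sec:lower} proves Theorem~\ref{lower}. The smooth singularity theorems in \cite[Section 3]{BGG} are independent of Theorem~\ref{main} and are not discussed here.

\paragraph{Borrowed ideas.}
Approaching a null seam from its two sides is the idea of \cite{BGG}, where it is also observed that an affine gluing of flat half-planes is again flat \cite[Example 2.11]{BGG}. Regluing Minkowski space along a null hyperplane goes back to Penrose \cite{Pe}. Non-affine regluings, and the resulting mismatch of affine parameters, are known in the theory of null shells with pressure \cite{Po,MM}. Expressing curvature bounds through concavity is standard \cite{AB,BKR}.

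\paragraph{Conventions.}
We use null coordinates $(u,v)$ on $\R^2$ and put $Q(u,v)=uv$. Write $p\le q$ if both coordinates of $q-p$ are nonnegative, and $p\ll q$ if both are positive. The Minkowski time separation of $p\le q$ is $\sqrt{Q(q-p)}$. By Cauchy--Schwarz it satisfies the reverse triangle inequality for $p\le m\le q$, with equality only if $m$ lies on the segment $[p,q]$.

We follow the definitions of \cite{KS}. A \emph{maximizer} is a causal curve whose $\tau$-length equals the time separation of its endpoints, so $\tau$ is additive along it.

As in \cite{BGG}, curvature bounds are meant in the sense of \cite[Definition 3.2]{BKR}. Suppose that $\tau$ is finite and continuous, and that all $p\ll q$ are joined by a maximizer. Take a triangle $x\ll y\ll z$ of maximizers, a vertex $p$, and a point $m$ on the opposite side. Let $\bar p,\bar m$ be the corresponding points of a triangle with the same side lengths in the model plane of curvature $K$. For $K=-1$ one only considers triangles with $\tau(x,z)<\pi$. The curvature is \emph{globally bounded above by $K$} if always
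\[
\tau(p,m)\ge\bar\tau(\bar p,\bar m)\quad\text{and}\quad\tau(m,p)\ge\bar\tau(\bar m,\bar p).
\]
For a lower bound the inequalities are reversed. Comparing arbitrary pairs of points on the triangle gives an equivalent notion \cite[Proposition 3.3]{BKR}.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{The space}

Let $X=\R^2$, with the Euclidean metric and the relations $\le$, $\ll$. We want the flat metric $-du\,dv$ on $H^+=\{v\ge0\}$ and the flat metric $-e^{-u}du\,dv$ on $H^-=\{v\le0\}$. For $c\in\R$, lay the two halves in the Minkowski plane so that they match to first order at the point $(c,0)$ of the seam $N=\{v=0\}$:
\begin{equation}\label{phi}
\Phi_c(u,v)=\begin{cases}(u-c,\ v),&v\ge0,\\ (1-e^{c-u},\ e^{-c}v),&v<0.\end{cases}
\end{equation}
We have $1-e^{c-u}\le u-c$, with equality only at $u=c$. Hence the injective map $\Phi_c$ preserves $\le$ and $\ll$. On $N$ its two formulas agree only at $(c,0)$, which both send to the origin. Define
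\[
D_c(p,q)=Q(\Phi_cq-\Phi_cp),\qquad D=\inf_{c\in\R}D_c,\qquad
\tau(p,q)=\begin{cases}\sqrt{D(p,q)},&p\le q,\\0,&\text{otherwise.}\end{cases}
\]
The functions $D_c$ and $D$ are symmetric and defined for all pairs. Call $c$ \emph{optimal} for $p,q$ if $D_c(p,q)=D(p,q)$.

\begin{lem}\label{calc}
Every pair $p=(u,v)$, $q=(u',v')$ has an optimal $c$. The function $D$ is continuous, has the sign of $Q(q-p)$, and satisfies
\begin{equation}\label{flat}
D(p,q)=\begin{cases}(u'-u)(v'-v),&p,q\in H^+,\\ (e^{-u}-e^{-u'})(v'-v),&p,q\in H^-.\end{cases}
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] If $q=(c,0)$, then $c$ is optimal.
\item[(b)] If $v<0\le v'$ and $c$ is optimal, then $[\Phi_cp,\Phi_cq]$ contains the origin.
\end{enumerate}
\end{lem}

\begin{proof}
If the same line of \eqref{phi} applies to $p$ and $q$, then $D_c(p,q)$ is given by \eqref{flat} for every $c$. Otherwise, by symmetry, let $p=(u,-a)$ and $q=(w,b)$ with $a>0$, $b\ge0$. Then $D_c(p,q)=E(c)$, where
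\[
E(c)=(w-c-1+e^{c-u})(b+ae^{-c}),\qquad E'(c)=b(e^{c-u}-1)+ae^{-c}(c-w).
\]
For all $a,b\ge0$, the sign of $E'$ shows that $E$ attains its minimum between $u$ and $w$. So $\min E$ is continuous in $(u,w,a,b)$. The minimum is attained at $c=u$ if $a=0$, and at $c=w$ if $b=0$, with the values given in \eqref{flat}. This proves \eqref{flat} and (a). It also shows that $D$ is continuous on each of the four closed sets $H^\pm\times H^\pm$, hence everywhere.

Since $\Phi_c$ preserves both relations, $E\ge0$ if $w\ge u$ and $E>0$ if $w>u$. As $E(u)$ has the sign of $w-u$, so does $\min E$.

Finally, $E'(c)=\det(\Phi_cq,\Phi_cp)$. At an optimal $c$ the two points are therefore collinear with the origin. Their second coordinates are $-ae^{-c}<0$ and $b\ge0$, which gives (b).
\end{proof}

Thus $\tau$ is continuous, and $\tau(p,q)>0$ exactly when $p\ll q$. Each $\sqrt{D_c}$ satisfies the reverse triangle inequality, hence so does their minimum. So $X$ is a Lorentzian pre-length space.

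\subsection{The null ray}

The seam $N$ is an achronal causal line. For $s\in[0,\infty)$ and $s\in[0,1)$ respectively, put
\begin{align*}
\gamma(s)&=(s,0), & \gamma_n(s)&=(s,\ s/n),\\
\sigma(s)&=(-\log(1-s),\,0), & \sigma_n(s)&=(-\log(1-s),\ (s-1)/n).
\end{align*}
Then $\sigma$ is a reparametrization of $\gamma$, and $\gamma_n\to\gamma$ and $\sigma_n\to\sigma$ uniformly on compact sets. By \eqref{flat},
\[
\tau(\gamma_n(s),\gamma_n(t))=\frac{t-s}{\sqrt n},\qquad \tau(\sigma_n(s),\sigma_n(t))=\frac{t-s}{\sqrt n}\qquad(s\le t).
\]
So $\gamma_n$ and $\sigma_n$ are affine timelike maximizers.

\subsection{Maximizers and the axioms}\label{sec:axioms}

For $k\in\R$, call a Lipschitz curve $\alpha\colon[0,L]\to X$ a \emph{$k$-segment} if $\Phi_k\circ\alpha$ is a future-directed straight timelike segment of unit speed. By continuity, a $k$-segment can cross $N$ only at $(k,0)$.

\begin{lem}\label{geo}
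Let $p\ll q$ and let $k$ be optimal. There is a $k$-segment $\alpha$ from $p$ to $q$. It satisfies $\tau(\alpha(s),\alpha(t))=t-s$ for $s\le t$, and every maximizer from $p$ to $q$ traces $\alpha$.
\end{lem}

\begin{proof}
The map $\Phi_k$ sends $\{v\ge0\}$ and $\{v<0\}$ onto the convex sets $\{v\ge0\}$ and $\{u<1,\ v<0\}$. By Lemma~\ref{calc}(b), the segment $[\Phi_kp,\Phi_kq]$ either stays in one of these sets or passes between them at the origin. Its preimage is therefore a continuous, piecewise smooth timelike curve $\alpha$, which we parametrize as a $k$-segment.

Within $H^+$ or $H^-$, the identity $\tau(\alpha(s),\alpha(t))=t-s$ follows from \eqref{flat}. Across $N$, the reverse triangle inequality gives ``$\ge$'' and $D\le D_k$ gives ``$\le$''.

If $m$ lies on any maximizer from $p$ to $q$, then
\[
\sqrt{D_k(p,q)}=\tau(p,m)+\tau(m,q)\le\sqrt{D_k(p,m)}+\sqrt{D_k(m,q)}.
\]
This forces $\Phi_km\in[\Phi_kp,\Phi_kq]$, so $m$ lies on $\alpha$.
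\end{proof}

We can now check the axioms \cite[Definitions 2.35, 3.16 and 3.22]{KS}. Causal path connectedness, local causal closedness and global hyperbolicity involve only the background metric and the two relations, which are those of the Minkowski plane. Any distinct $p\le q$ are joined by a maximizer: use Lemma~\ref{geo} if $p\ll q$, and a coordinate segment otherwise. So $\tau$ is the supremum of the lengths of causal curves.

As localizing neighbourhoods take the bounded open coordinate rectangles, with the restriction of $\tau$. They form a basis. Each one bounds the Euclidean length of its causal curves, meets $I^\pm$ of each of its points, and contains the maximizers between its points. By Lemma~\ref{geo}, no maximizer between points $p\ll q$ contains a null segment. Hence $X$ is a globally hyperbolic, strongly regularly localizable Lorentzian length space.

\subsection{The curvature bound}\label{sec:curv}

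\begin{lem}\label{conc}
For every $p\in X$ and every $k$-segment $\alpha$, the function $h(t)=D(p,\alpha(t))-t^2$ is concave.
\end{lem}

\begin{proof}
We have $h=\min_ch_c$, where $h_c(t)=D_c(p,\alpha(t))-t^2$. The function $h_c$ is affine on any interval on which $\Phi_c\circ\alpha$ is straight with unit speed. So $h_k$ is affine. Every $h_c$ is affine while $\alpha$ stays off $N$, because on each side of $N$ the maps $\Phi_c$ and $\Phi_k$ differ by a Minkowski isometry.

Fix $t_0\in(0,L)$. If $\alpha(t_0)\notin N$, take any $c$ optimal for $p,\alpha(t_0)$. Otherwise $\alpha(t_0)=(k,0)$ and we take $c=k$, which is optimal by Lemma~\ref{calc}(a). In both cases $h_c$ is affine near $t_0$ and touches $h$ from above at $t_0$.

A continuous function with this property is concave. Indeed, if $h$ dipped below a chord, no affine function could touch it from above at the first point of greatest depth.
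\end{proof}

\paragraph{The bound $0$.}
Take a triangle $x\ll y\ll z$ and a vertex $p$. By Lemma~\ref{geo}, the opposite side is a $k$-segment $\alpha\colon[0,L]\to X$. In the Minkowski comparison triangle, $P(t)=Q(\bar\alpha(t)-\bar p)$ is a monic quadratic polynomial. It agrees with $D(p,\alpha(t))$ at $t=0$ and $t=L$, where both are squared side lengths. Lemma~\ref{conc} gives
\begin{equation}\label{cmp}
D(p,\alpha(t))\ge P(t)\qquad(0\le t\le L).
\end{equation}
Put $m=\alpha(t)$. If $\bar p,\bar m$ are chronologically related with separation $r$, then $D(p,m)\ge P(t)=r^2>0$. So $p,m$ are chronologically related with separation at least $r$.

The two pairs also have the same time order. This is clear if $p$ is $x$ or $z$. If $p=y$, the later point of each pair is the one with the larger separation from the first vertex, and these separations agree in the two triangles. Hence the curvature of $X$ is globally bounded above by $0$.

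\paragraph{From $0$ to $-1$.}
This is a standard Sturm comparison between the model planes, which we include for completeness. Let $\tau(x,z)<\pi$, keep $P$ as above, and let bars now refer to the anti-de Sitter comparison triangle. By the preceding argument, it suffices to show that $P(t)\ge r^2$ whenever $\bar p,\bar\alpha(t)$ are chronologically related with separation $r$. Note that $r\le\tau(x,z)<\pi$.

The model plane covers the quadric $\langle\xi,\xi\rangle=-1$ in signature $(-,-,+)$, whose unit speed timelike geodesics satisfy $\xi''=-\xi$. So $G(t)=-\langle\bar p,\bar\alpha(t)\rangle$ satisfies $G''+G=0$, and $G(t)=\cos r$ for a pair as above.

Let $C(s)=\cos\sqrt s$, an entire function with $4sC''+2C'+C=0$. It is strictly decreasing and convex on $(-\infty,\pi^2)$, because $\sin\theta/\theta$ is positive and decreasing on $(0,\pi)$ and $\sinh\theta/\theta$ is increasing on $(0,\infty)$. By convexity, $P<\pi^2$ on $[0,L]$. The constant $P'^2-4P$ is the discriminant of $P$, and it is nonnegative because $P$ is a product of two real linear factors. Hence $W=C\circ P-G$ satisfies
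\[
W''+W=(P'^2-4P)\,C''(P)\ge0,\qquad W(0)=W(L)=0.
\]
The function $W'\sin t-W\cos t$ vanishes at $0$ and is nondecreasing, as $L<\pi$. So $W/\sin t$ is nondecreasing on $(0,L]$, and therefore $W\le0$. This gives $C(P(t))\le\cos r=C(r^2)$, that is, $P(t)\ge r^2$. Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem~\ref{lower}}\label{sec:lower}

Keep $\Phi_c$ and $D$, and exchange time and space. Write $(u,v)\preceq(u',v')$ if $u\le u'$ and $v\ge v'$, and write $\prec$ if both inequalities are strict. These are the causal and chronological relations of the Minkowski form $-Q$, and $k$-segments now refer to this form. Put $\tau^*(p,q)=\sqrt{-D(p,q)}$ if $p\preceq q$, and $\tau^*(p,q)=0$ otherwise. By Lemma~\ref{calc}, $\tau^*$ is continuous, positive exactly when $p\prec q$, and flat on $H^\pm$.

\paragraph{Reverse triangle inequality.}
If $p\preceq q$ and $c$ is optimal, then $\Phi_cp\preceq\Phi_cq$. This is clear if the same line of \eqref{phi} applies to both points. Otherwise the second coordinate strictly decreases, and the claim follows from $D_c(p,q)=D(p,q)\le0$.

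Let $p\preceq m\preceq q$. A single line of \eqref{phi} applies to at least one of the pairs $p,m$ and $m,q$, and every $c$ is optimal for that pair. So some $c$ is optimal for both pairs, and for any such $c$,
\begin{equation}\label{rti}
\tau^*(p,m)+\tau^*(m,q)\le\sqrt{-D_c(p,q)}\le\tau^*(p,q).
\end{equation}

\paragraph{Maximizers.}
Let $p\prec q$. As in Lemma~\ref{geo}, an optimal $k$ gives a $k$-segment $\alpha$ from $p$ to $q$, with $L=\tau^*(p,q)$. Since $D\le D_k$, we have $\tau^*(\alpha(s),\alpha(t))\ge t-s$ for all $s\le t$, and \eqref{rti} forces equality. So $\alpha$ is a timelike maximizer.

Conversely, every maximizer from $p$ to $q$ traces a $c$-segment for some $c$. If it misses $N$, this follows from flatness. If it contains $m=(c,0)$, then Lemma~\ref{calc}(a) and equality in \eqref{rti} put the origin on the timelike segment $[\Phi_cp,\Phi_cq]$. The parts before and after $m$ are straight in the flat halves $H^+$ and $H^-$, so together they trace a $c$-segment. In particular the maximizer contains no null segment, and the axioms follow as in Section~\ref{sec:axioms}.

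\paragraph{Curvature.}
Unit timelike vectors now have $Q=-1$, so the proof of Lemma~\ref{conc} shows that $D(p,\alpha(t))+t^2$ is concave. Thus \eqref{cmp} becomes
\[
-D(p,m)\le -Q(\bar m-\bar p).
\]
If $p,m$ are chronologically related, then so are $\bar p,\bar m$, with at least the same separation. The time orders agree as in Section~\ref{sec:curv}. Hence the curvature is globally bounded below by $0$.

\paragraph{The null ray.}
The curves $\gamma$ and $\sigma$ are still achronal and causal. They are the limits, uniformly on compact sets, of
\[
s\mapsto\bigl(s,\ (n-s)/n^2\bigr)\quad(0\le s\le n)\qquad\text{and}\qquad s\mapsto\bigl(-\log(1-s),\ -s/n\bigr)\quad(0\le s<1).
\]
By \eqref{flat}, these are affine timelike maximizers for $\tau^*$. \qed

\end{document}
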